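\documentclass[preprint,aps,prd,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dsl}{/\!\!\!\partial}

\begin{document}

\title{Exponentially Light Dynamical Fermions without Fine-Tuning\\
in Randall-Sundrum Background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dynamical mass generation is studied in a Randall-Sundrum model whose
massless bulk fermions have four-fermion interactions with brane fermions
and among themselves. The large-$N$ effective potential is minimized over
all profiles of the condensate along the extra dimension. It is shown that,
in an open and unbounded range of couplings, every ground state contains
Dirac fermions whose mass is of order $\Omega^{-(c_*-1/2)}$ in units of the
Kaluza-Klein scale. Here $\Omega$ is the ratio of the warp factors on the
two branes and $c_*>1/2$ is the root of an explicit gap equation.
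No bulk mass parameter or elementary scalar is introduced, and no coupling
is adjusted to a critical value.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A warped extra dimension turns a moderate distance into a large ratio of
mass scales. In the Randall-Sundrum (R.-S.) space-time \cite{RS} this ratio
is $\Omega\sim10^{16}$, and the Kaluza-Klein (K.-K.) modes of a bulk fermion
appear at $1/R\sim$ TeV \cite{Chang}. One may then ask whether strong
interactions among the fermions can produce masses far below $1/R$.

Abe, Inagaki and Muta \cite{AIM}, extending the flat model of
Ref.~\cite{AMM}, coupled a massless bulk fermion to brane fermions by
four-fermion interactions. They found a second-order transition, close to
which the generated mass is small. The price is a fine-tuning of the
coupling, to a relative accuracy of roughly $(mR)^2$ for a mass $m$.
Fukazawa {\it et al.}\ \cite{Fuk} considered an interaction between two bulk
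fermions and compared two trial profiles for the condensate. They obtained
a mass of order $1/R$ without tuning, and left open the minimization over
general profiles.

Much smaller masses are known to arise when a kink mass $ck$ with $c>1/2$
localizes the zero mode away from the visible brane \cite{GN,GP}. Rius and
Sanz \cite{Rius} combined this idea with a composite Higgs field. In these
works $c$ is an input. It can be replaced by the expectation value of an
elementary odd scalar with a suitable potential \cite{GGH,Ahmed}. Related
self-consistent fermion masses have been studied for a flat domain wall
\cite{And}, in unbounded anti-de Sitter space \cite{CPK,GHK} and on a flat
interval \cite{Fla}. To our knowledge an exponentially small mass has not
been derived in the true ground state of a purely fermionic R.-S. model.

In this paper we give such a derivation. We add to the model of
Ref.~\cite{AIM} a self-interaction of the bulk fermions, together with
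spectator bulk fermions which have no zero modes. As in Ref.~\cite{AIM} we
work at leading order in $1/N$, in a fixed background, and with
four-dimensional Poincar\'e invariance. No assumption is made on the
dependence of the condensate on the fifth coordinate. We prove that the
lightest nonzero mass $m_0$ satisfies
\begin{equation}
C^{-1}\,\Omega^{1/2-c_*}\le m_0R\le C\,\Omega^{1/2-c_*},
\qquad c_*>\tfrac12 ,
\label{main}
\end{equation}
whenever the couplings obey the inequalities (\ref{cond1}) and
(\ref{cond2}) below. Throughout, $C$ denotes a constant which may depend on
the dimensionless couplings and the cutoff but not on $\Omega$.

Section \ref{flat} treats a flat interval. There we express the K.-K.
determinant as the partition function of an Ising chain, derive the
inequalities needed later, and quantify the tuning in the original model.
In section \ref{warp} we turn to the R.-S. space-time, determine the vacuum
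and prove Eq.~(\ref{main}).

\section{Flat Extra Dimension}\label{flat}

\noindent
Let the fifth coordinate run over $z_1\le z\le z_2$, with
$\ell\equiv z_2-z_1\equiv\pi R$. We take $N$ bulk fermions $\psi$, and $N$
left-handed fermions $L_i$ on each brane $z=z_i$. The component $\psi_L$ is
odd at both ends, so that $\psi$ has a right-handed zero mode. We also take
$rN$ spectator bulk fermions $\chi$, with $r>1$ and twisted boundary
conditions $\chi_R(z_1)=\chi_L(z_2)=0$. In the presence of auxiliary fields
$M(z)$ and $\sigma_i$ the fermionic Lagrangian is
\begin{align}
{\cal L}_F={}&\bar\psi i\dsl\psi
-\left[\bar\psi_L(\partial_z+M)\psi_R+{\rm h.c.}\right]+(\psi\to\chi)
\nonumber\\
&+\sum_{i=1,2}\delta(z-z_i)\left[\bar L_i i\dsl L_i
-(\sigma_i\bar L_i\psi_R+{\rm h.c.})\right],
\label{LF}
\end{align}
where each delta function has unit weight on the interval.
Put $s_i=|\sigma_i|^2$. The mass matrix sends a right-handed wave function
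$f$ to $(f'+Mf,\,\sigma_1f(z_1),\,\sigma_2f(z_2))$. The squared masses
$m_0^2\le m_1^2\le\cdots$ of the $\psi$-$L$ system are therefore the
eigenvalues of the form
\begin{equation}
\int_{z_1}^{z_2}dz\,|f'+Mf|^2+s_1|f(z_1)|^2+s_2|f(z_2)|^2 .
\label{form}
\end{equation}
Those of $\chi$ follow from the same form with $s_i=0$ and $f(z_1)=0$.

With $m^2=-p^2$, $u=f$ and $pv=f'+Mf$ the eigenvalue equation reads
\begin{equation}
\frac{d}{dz}\begin{pmatrix}v\\u\end{pmatrix}
=\begin{pmatrix}M&p\\p&-M\end{pmatrix}\begin{pmatrix}v\\u\end{pmatrix}.
\label{sys}
\end{equation}
Let $U(z)$ be its transfer matrix from $z_1$ to $z$, and define
\begin{equation}
Z_\psi=(1,\ s_2/p)\,U(z_2)\begin{pmatrix}s_1/p\\1\end{pmatrix},\qquad
Z_\chi=(1,\ 0)\,U(z_2)\begin{pmatrix}1\\0\end{pmatrix}.
\label{Z}
\end{equation}
The functions $pZ_\psi$ and $Z_\chi$ are entire of order $1/2$ in $p^2$,
and their zeros lie at $p^2=-m_n^2$. Both $Z$'s behave as $e^{p\ell}/2$ for
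$p\to\infty$, whatever $M$ and $s_i$ are. Thus they equal the determinants
$\prod_n(p^2+m_n^2)$ up to factors independent of the auxiliary fields
\cite{GY}.

Equation (\ref{Z}) is also the partition function of a continuous Ising
chain with magnetic field $M(z)$ and spin-flip rate $p$. This
correspondence is familiar from disordered systems \cite{Comtet}.
Propagate the column vector in Eq.~(\ref{Z}) from the left to the point $z$,
and call the ratio of its first to its second component $e^{2\alpha}$.
Propagate the row vector from the right and define $e^{2\beta}$ likewise.
Then
\begin{gather}
\alpha'=M-p\sinh2\alpha,\qquad -\beta'=M-p\sinh2\beta,
\label{ric}\\
\tau(z)\equiv\frac{\delta\ln Z}{\delta M(z)}=\tanh(\alpha+\beta).
\label{tau}
\end{gather}
For $\chi$ the starting values are $\alpha(z_1)=\beta(z_2)=+\infty$.
For $\psi$ they are $e^{2\alpha(z_1)}=s_1/p$ and $e^{2\beta(z_2)}=p/s_2$,
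and we have in addition
\begin{equation}
G_1\equiv\frac{\partial\ln Z_\psi}{\partial s_1}
=\frac1{s_1+pe^{-2\beta(z_1)}},\qquad
G_2\equiv\frac{\partial\ln Z_\psi}{\partial s_2}
=\frac1{s_2+pe^{2\alpha(z_2)}} .
\label{G}
\end{equation}
Infinite starting values are harmless, since $e^{\pm2\alpha}$ and
$e^{\pm2\beta}$ obey regular Riccati equations. Equations (\ref{ric}) are
scalar equations of first order, so $\alpha$ and $\beta$ increase with $M$
and with their starting values. We refer to this as the comparison
principle.

Two further properties will be needed. The first concerns the sign of $M$,
and follows from the duplicate-spin method of Ginibre \cite{Gin}.
For two solutions $(v,u)$ and $(\tilde v,\tilde u)$ of Eq.~(\ref{sys}) put
$A_{1,2}=v\tilde v\pm u\tilde u$ and $A_3=v\tilde u+u\tilde v$. Then
$u\tilde v-v\tilde u$ is constant and
\begin{equation}
A_1'=2MA_2+2pA_3,\qquad A_2'=2MA_1,\qquad A_3'=2pA_1 .
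\label{dup}
\end{equation}
Take the first solution to be that of $\psi$ and the second that of $\chi$.
The starting values are $A_1=A_2=s_1/p$ and $A_3=1$, and at $z_2$ we find
\begin{equation}
Z_\psi Z_\chi=\tfrac12(A_1+A_2)+\frac{s_2}{2p}(A_3+1).
\end{equation}
Iterating Eq.~(\ref{dup}) gives a convergent power series in $M$ for
$Z_\psi Z_\chi$, all of whose kernels are non-negative. Two copies of $\chi$
start from $A_1=A_2=1$, $A_3=0$, and give such a series for
$Z_\chi^2=\frac12(A_1+A_2)$. Its linear kernel is strictly positive.
Writing $Z_\psi Z_\chi^r=(Z_\psi Z_\chi)Z_\chi^{r-1}$ we conclude that, for
all $s_i\ge0$,
\begin{equation}
(Z_\psi Z_\chi^r)[M]<(Z_\psi Z_\chi^r)[\,|M|\,]
\label{fold}
\end{equation}
unless $M\ge0$ almost everywhere. Differentiating the first series gives
\begin{equation}
\tau_\psi+\tau_\chi\ge0\qquad\text{if } M\ge0 .
\label{pair}
\end{equation}

The second property states how fast a boundary condition is forgotten.
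The entries of $U(z)$ are positive and $\det U=1$. For any starting value,
$e^{2\alpha(z)}$ lies between $U_{12}/U_{22}$ and $U_{11}/U_{21}$, two
numbers whose ratio is $1+1/(U_{12}U_{21})$. We bound $U_{12}$ and $U_{21}$
from below by their terms of first order in $p$. It follows that any two
solutions $\alpha$, $\tilde\alpha$ with the same $M$ satisfy
\begin{equation}
|\alpha(z)-\tilde\alpha(z)|\le
\left[2p^2\iint_{z_1<z'<z''<z}dz'dz''\,
\exp\Big(2\int_{z'}^{z''}M\Big)\right]^{-1}.
\label{forget}
\end{equation}
The same holds for $\beta$, with the range $z<z'<z''<z_2$.

Before going on let us see what happens without $M$. We have\footnote{The
term in $s_1s_2$ differs from the corresponding one in Ref.~\cite{AIM}. It is
absent in the phase $s_1=0$ in which the light fermion was found there.}
\begin{equation}
Z_\psi/\sinh p\ell=1+(s_1+s_2)\coth(p\ell)/p+s_1s_2/p^2 .
\end{equation}
For $s_1=0$ the lightest mass obeys $m_0\tan m_0\ell=s_2$. With a brane
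coupling $g^2/N$ and a momentum cutoff $\Lambda$ the gap equation is
\begin{equation}
\frac{4\pi^2}{g^2}=\int_0^\Lambda\frac{p^3\,dp}{p\tanh p\ell+s_2},
\end{equation}
and the critical coupling $g_c$ corresponds to $s_2=0$. Let
$\nu=1+\Lambda\ell$. Using $\ell p^2/\nu\le p\tanh p\ell\le\ell p^2$ we obtain,
for $m_0\ell\le\pi/4$,
\begin{equation}
0<1-\frac{g_c^2}{g^2}\le\nu\,\epsilon\ln\Big(1+\frac1\epsilon\Big),\qquad
\epsilon\equiv\frac{\nu s_2}{\ell\Lambda^2}
\le\frac{4\nu}{\pi}\frac{m_0^2}{\Lambda^2}.
\label{tune}
\end{equation}
For $\Lambda\sim1/R\sim1$ TeV, a mass of $0.1$ eV requires $g^2$ to be fixed
to about one part in $10^{23}$. Warping alone does not help, as we shall see
that it only rescales $g$ and $\Lambda$.

\section{Warped Extra Dimension}\label{warp}

\noindent
We write the R.-S. metric in conformal form,
\begin{equation}
ds^2=a(z)^2(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2),\qquad a(z)=\frac1{kz},
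\end{equation}
with the hidden brane at $z_1=1/k$ and the visible brane at $z_2=\Omega/k$.
The K.-K. scale is $1/R=\pi k/(\Omega-1)$. We assume $\Omega\ge2$.

\subsection{Bulk Fermions in the Warped Background}

\noindent
Rescaling the bulk fermions by $a^{-2}$ and the brane fermions by $a^{-3/2}$
removes the warp factor from the kinetic terms. The formulas of
section \ref{flat} then apply unchanged. A five-dimensional mass $ck$
corresponds to $M=c/z$.

The cutoff must be red-shifted along with all other scales \cite{RSch}.
We let the interactions at $z$ act only on fermions whose locally measured
Euclidean four-momentum $p/a(z)$ is below $\Lambda$. In $Z_\psi$ and $Z_\chi$
this amounts to the replacements
\begin{equation}
M(z)\to M(z)\,\theta(X-pz),\qquad s_i\to s_i\,\theta(X-pz_i),\qquad
X\equiv\Lambda/k .
\label{cut}
\end{equation}
For constant $a$ this is the usual sharp cutoff. It respects the dilatation
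isometry of the bulk, and it does not distinguish $M$ from $-M$.

Consider $M=c/z$ with a constant $c\ge0$, and put $x=pz$. We define
$\alpha(x;c)$ and $\beta(x;c)$ on $0<x\le X$ as the solutions of
Eq.~(\ref{ric}) with $\alpha\to+\infty$ as $x\to0$ and $\beta(X;c)=0$.
In terms of the Bessel functions $I_\pm=I_{c\pm1/2}$ and
$K_\pm=K_{c\pm1/2}$ they are
\begin{equation}
e^{2\alpha}=\frac{I_-}{I_+},\qquad
e^{2\beta}=\frac{K_+-\eta I_+}{K_-+\eta I_-},\qquad
\eta=\left.\frac{K_+-K_-}{I_++I_-}\right|_{x=X}.
\end{equation}
The corresponding condensate is proportional to
\begin{equation}
F(c)\equiv\int_0^Xdx\,x^3\tanh(\alpha+\beta)
=\int_0^Xdx\,x^4\left(I_-K_+-I_+K_--2\eta I_+I_-\right).
\label{F}
\end{equation}
The comparison principle gives $\beta\ge0$ and
$\alpha\ge\alpha_0\equiv\alpha(x;0)=\frac12\ln\coth x$. The function $F$ is
continuous and increasing, it is bounded by $X^4/4$, and
$F(0)=\int_0^Xx^3e^{-2x}dx>0$.

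Moreover $F(c)/c$ is strictly decreasing. Indeed, for $0<\vartheta<1$ and
$\alpha\ge0$ we have $\sinh2\vartheta\alpha\le\vartheta\sinh2\alpha$.
Hence $\vartheta\alpha(x;c)$ is a subsolution of the equation for
$\alpha(x;\vartheta c)$, and it is the smaller of the two as $x\to0$.
So $\alpha(x;\vartheta c)\ge\vartheta\alpha(x;c)$, and similarly for $\beta$.
The strict concavity of $\tanh$ on the positive axis then gives
$F(\vartheta c)>\vartheta F(c)$.

Finally, $1+c/x$ is a subsolution of the Riccati equation for $e^{2\alpha}$,
and lies below $e^{2\alpha}$ for small $x$. Thus $\tanh\alpha\ge c/(2x+c)$
and
\begin{equation}
F(c)\ge\frac{cX^4}{4(2X+c)} .
\label{Flow}
\end{equation}

\subsection{Model with Bulk and Brane Four-Fermion Interactions}

\noindent
Our model consists of the massless fermions $\psi$, $\chi$ and $L_i$ with
covariant four-fermion interactions. In the rescaled fields these read
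\begin{equation}
{\cal L}_{\rm int}=\frac{\lambda}{2Na^3}(\bar\psi\psi+\bar\chi\chi)^2
+\sum_{i=1,2}\delta(z-z_i)\frac{g_i^2}{Na^3}
(\bar\psi_RL_i)(\bar L_i\psi_R).
\label{model}
\end{equation}
The orbifold reflections forbid a constant bulk mass, but allow the first
term. For $\lambda=0$ the spectators decouple and we recover the scalar
channel studied in Ref.~\cite{AIM}. The warp factor then only rescales
$g_i$ and the cutoff on each brane, so that the estimate (\ref{tune})
applies.

Introducing the auxiliary fields we obtain Eq.~(\ref{LF}) together with the
terms $-Na^3M^2/2\lambda$ and $-Na^3s_i\,\delta(z-z_i)/g_i^2$.
At leading order in $1/N$ the effective potential is $NV$, where
\begin{equation}
V=\int_{z_1}^{z_2}dz\,\frac{a^3M^2}{2\lambda}
+\sum_i\frac{a(z_i)^3s_i}{g_i^2}
-\frac1{4\pi^2}\int_0^\Lambda dp\,p^3\ln\left(Z_\psi Z_\chi^r\right).
\label{V}
\end{equation}
The replacements (\ref{cut}) are understood. By a vacuum we mean a global
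minimum of $V$ over all square-integrable real $M(z)$ and all $s_i\ge0$.

It is convenient to use $t=\ln(z/z_1)$, which runs from $0$ to
$T=\ln\Omega$, and
\begin{equation}
c(t)=zM(z),\qquad \hat s_i=z_is_i,\qquad
\hat\lambda=\frac{\lambda k^3}{4\pi^2},\qquad
\hat g_i=\frac{g_i^2k^3}{4\pi^2}.
\end{equation}
By Eqs.~(\ref{tau}) and (\ref{G}) a vacuum satisfies the gap equations
\begin{align}
c(t)&=\hat\lambda\int_0^Xdx\,x^3\,(\tau_\psi+r\tau_\chi)\Big|_{p=x/z},
\label{gapc}\\
1&\ge\hat g_i\,z_i^3\int_0^{X/z_i}dp\,p^3G_i ,
\qquad\text{with equality if } s_i>0 .
\label{gaps}
\end{align}
Since $|\tau|\le1$ we have $|c(t)|\le\bar c\equiv(r+1)\hat\lambda X^4/4$.

The properties of $F$ show that each of the equations
\begin{equation}
c_-=(r-1)\hat\lambda F(c_-),\qquad c_*=(r+1)\hat\lambda F(c_*)
\label{roots}
\end{equation}
has exactly one positive root, and that $c_-<c_*$. From now on we assume
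\begin{gather}
(r-1)\hat\lambda F(\tfrac12)>\tfrac12 ,
\label{cond1}\\
\hat g_1\int_0^Xdx\,x(x+b)<1<\hat g_2\int_0^X\frac{x^3\,dx}{x+b},
\qquad b\equiv2\bar c+1 .
\label{cond2}
\end{gather}
These conditions do not involve $\Omega$. They only require $\lambda$ and
$g_2$ to be large enough and $g_1$ to be small enough. The first one is
equivalent to $c_->1/2$. By Eq.~(\ref{Flow}),
\begin{equation}
c_-\ge\frac\Lambda k\left[(r-1)\frac{\lambda\Lambda^3}{16\pi^2}-2\right],
\label{cexp}
\end{equation}
so it can be met with $\lambda\Lambda^3/16\pi^2$ of order one.

\subsection{Structure of the Vacuum}

\noindent
We first note that a vacuum exists. Switching on $M$ changes $\ln Z$ by at
most $\int|M|\,dz$, and for $M=0$ the function $\ln Z_\psi$ grows only
logarithmically with $s_i$. A minimizing sequence is therefore bounded in
$L^2\times\mathbb R^2$ and has a weakly convergent subsequence. The series
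for $Z$ converges term by term along it, because its kernels are bounded,
and the same bounds allow us to take the limit under the $p$ integral.
The term quadratic in $M$ is weakly lower semicontinuous, so the limit is a
minimum. All that follows holds for every vacuum.

Replacing $M$ by $|M|$ leaves the first two terms of $V$ unchanged. By
Eq.~(\ref{fold}) it strictly lowers the last one unless $M\ge0$.
Hence $M\ge0$ in a vacuum, and in particular there is no domain wall.

Next let $\underline c=\inf_tc(t)\ge0$. The fields $\alpha_\chi$ and
$\beta_\chi$ start from $+\infty$, and $\beta_\chi$ stays positive in the
region $pz>X$. The comparison principle thus gives
$\alpha_\chi\ge\alpha(pz;\underline c)$ and
$\beta_\chi\ge\beta(pz;\underline c)$ wherever $pz<X$. Inserting these bounds
and Eq.~(\ref{pair}) into Eq.~(\ref{gapc}) we find
$\underline c\ge(r-1)\hat\lambda F(\underline c)$. Since $F(0)>0$ and
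$F(c)/c$ decreases, we conclude that
\begin{equation}
\tfrac12<c_-\le c(t)\le\bar c\qquad(0\le t\le T).
\label{clow}
\end{equation}

We now turn to the branes. The function $Y=pe^{2\beta}$ obeys
$-Y'=2MY+p^2-Y^2$, with $M\le\bar c/z$. A supersolution is
$Y=p+2\bar c/z+1/(z_2-z)$. For this choice the left-hand side is at least
$-(z_2-z)^{-2}$, while the right-hand side is at most
$p^2-[p+1/(z_2-z)]^2$. The supersolution is infinite at $z_2$ and
$\ell\ge z_1$, so that
\begin{equation}
G_1\le e^{2\beta(z_1)}/p\le(p+b/z_1)/p^2 .
\end{equation}
By Eq.~(\ref{cond2}) the inequality (\ref{gaps}) is strict for $i=1$.
Therefore $s_1=0$.

The function $Y=pe^{2\alpha}$ for $\psi$ then starts from zero and obeys
$Y'=2MY+p^2-Y^2$. Here $Y=p+b/z$ is a supersolution, because
$p^2-(p+b/z)(p+1/z)\le-b/z^2$. Equation (\ref{gaps}) gives
\begin{equation}
1\ge\hat g_2\int_0^X\frac{x^3\,dx}{x+b+\hat s_2}.
\end{equation}
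In view of Eq.~(\ref{cond2}) this bounds $\hat s_2$ away from zero.
Equality then holds in Eq.~(\ref{gaps}), and $G_2\le1/s_2$ gives an upper
bound. We have shown that
\begin{equation}
\sigma_1=0,\qquad C^{-1}\le\hat s_2\le\hat g_2X^4/4 .
\label{sbound}
\end{equation}
The chiral symmetry of $L_2$ is broken spontaneously, and the condensate is
of the natural size on the visible brane.

It remains to find the height of $c(t)$ away from the branes. Put
\begin{equation}
\delta(t)=c(t)-c_*,\qquad w(t)=e^{-\gamma t}+e^{-\gamma(T-t)},\qquad
\|\delta\|=\sup_t\frac{|\delta(t)|}{w(t)},
\end{equation}
where $0<\gamma<\min(1,2c_--1)$ will be chosen below. The norm is finite for
each $T$, and we shall bound it uniformly in $T$. Write
$\alpha_*=\alpha(x;c_*)$ and $\beta_*=\beta(x;c_*)$, with $\beta_*=0$ for
$x\ge X$. Let $\alpha^\circ$ and $\beta^\circ$ solve Eq.~(\ref{ric}) with the
true cut-off profile, but with the starting values $\alpha_*(pz_1)$ and
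$\beta_*(pz_2)$. The comparison principle gives $\alpha^\circ\ge\alpha_0$ and
$\beta^\circ\ge0$.

The true boundary conditions are removed by Eq.~(\ref{forget}). For
$z\ge2z_1$ we keep only $z'<3z_1/2$ and $z''>3z/4$ in the double integral and
use Eq.~(\ref{clow}). For $z\le z_2/2$ we use $M\ge0$ in the corresponding
bound for $\beta$. In these respective ranges we obtain, for both $\psi$ and
$\chi$,
\begin{equation}
|\alpha-\alpha^\circ|\le Cx^{-2}e^{-(2c_--1)t},\qquad
|\beta-\beta^\circ|\le4x^{-2}e^{-2(T-t)} .
\end{equation}
Both errors are integrable with the weight $x^3$. If $z<2z_1$ or $z>z_2/2$ we
have $w\ge1/2$, and the bound $|\tau|\le1$ suffices. Thus for all $t$
\begin{equation}
\left|c(t)-(r+1)\hat\lambda\int_0^Xdx\,x^3
\tanh(\alpha^\circ+\beta^\circ)\right|\le Cw(t).
\label{reduced}
\end{equation}

At fixed $p$ and for $x<X$ we have
\begin{equation}
\frac{d}{dt}(\alpha^\circ-\alpha_*)
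=\delta-x(\sinh2\alpha^\circ-\sinh2\alpha_*),
\end{equation}
and a similar equation for $\beta^\circ-\beta_*$ with the direction of $t$
reversed. Since $\sinh$ is convex on the positive axis, these differences
are damped at rates not less than
\begin{equation}
\kappa(x)=x\,\frac{\sinh2\alpha_*-\sinh2\alpha_0}{\alpha_*-\alpha_0},\qquad
\bar\kappa(x)=x\,\frac{\sinh2\beta_*}{\beta_*},
\end{equation}
respectively. Note that $\kappa\ge2x\cosh2\alpha_0\ge x\coth x\ge1$.
Both differences vanish initially, and
$w(t')\le w(t)e^{\gamma|t-t'|}$. Hence
\begin{equation}
|\alpha^\circ-\alpha_*|\le\|\delta\|\,w(t)P_\gamma(x),\qquad
|\beta^\circ-\beta_*|\le\|\delta\|\,w(t)\bar P_\gamma(x),
\end{equation}
where
\begin{align}
P_\gamma(x)&=\int_0^\infty d\zeta\,
\exp\Big[\gamma\zeta-\int_0^\zeta\kappa(xe^{-\zeta'})\,d\zeta'\Big]
\le\frac1{1-\gamma},\nonumber\\
\bar P_\gamma(x)&=\int_0^{\ln(X/x)}d\zeta\,
\exp\Big[\gamma\zeta-\int_0^\zeta\bar\kappa(xe^{\zeta'})\,d\zeta'\Big]
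\le\Big(\frac Xx\Big)^\gamma\ln\frac Xx .
\label{P}
\end{align}
The non-negative functions $\alpha_*-\alpha_0$ and $\beta_*$ obey linear
equations with exactly the rates $\kappa$ and $\bar\kappa$ and with the
constant source $c_*$. Integrating these equations gives
\begin{equation}
c_*P_0\le\alpha_*-\alpha_0,\qquad c_*\bar P_0=\beta_* .
\label{P0}
\end{equation}

Because $\alpha^\circ+\beta^\circ\ge\alpha_0>0$, the slope of the chord of
$\tanh$ between $\alpha^\circ+\beta^\circ$ and $\alpha_*+\beta_*$ is at most
\begin{equation}
\rho(x)=\frac{\tanh(\alpha_*+\beta_*)-\tanh\alpha_0}
{\alpha_*+\beta_*-\alpha_0}\le1 .
\end{equation}
Subtracting the equation for $c_*$ from Eq.~(\ref{reduced}) we arrive at
\begin{equation}
\|\delta\|\le q_\gamma\|\delta\|+C,\qquad
q_\gamma=(r+1)\hat\lambda\int_0^Xdx\,x^3\rho\,(P_\gamma+\bar P_\gamma).
\end{equation}
Equations (\ref{P0}) and (\ref{roots}) show that
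\begin{equation}
q_0\le\frac{(r+1)\hat\lambda}{c_*}\left[F(c_*)-F(0)\right]
=1-\frac{F(0)}{F(c_*)}<1 .
\end{equation}
By the bounds in Eq.~(\ref{P}) and dominated convergence, $q_\gamma\to q_0$
as $\gamma\to0$. We can therefore fix $\gamma>0$, independently of $T$, such
that $q_\gamma<1$. The result is
\begin{equation}
|c(t)-c_*|\le C\left[e^{-\gamma t}+e^{-\gamma(T-t)}\right].
\label{plateau}
\end{equation}
Apart from two boundary layers whose thickness does not grow with $\Omega$,
the vacuum carries the kink mass $c_*k$.

\subsection{Light Fermion on the Visible Brane}

\noindent
Since $\sigma_1=0$, the hidden fermion $L_1$ stays massless and does not mix.
The other modes form Dirac fermions, whose masses we read off from the
vacuum mass matrix through Eq.~(\ref{form}).

Consider first $\chi$. On functions with $f(z_1)=0$ the inverse of
$\partial_z+M$ has the kernel $\theta(z-z')\exp(-\int_{z'}^zM)$, which lies
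between $0$ and $\theta(z-z')$. Its operator norm is thus at most
$2\ell/\pi$, and its squared Hilbert-Schmidt norm is at most $\ell^2/2$.
The condition $f(z_1)=0$ is a single linear constraint, and the term in $s_2$
is non-negative. By the min-max principle the $(n+1)$-th mass of the
$\psi$-$L_2$ system is therefore not below the $n$-th mass of $\chi$.
Hence all masses of $\chi$ are at least $1/2R$, and
\begin{equation}
m_n\ge\frac1{2R}\quad(n\ge1),\qquad
\sum_{n\ge1}\frac1{m_n^2}\le\frac{\ell^2}2 .
\label{heavy}
\end{equation}

The mass matrix of the $\psi$-$L_2$ system can be inverted explicitly.
If $f'+Mf=h$ and $\sigma_2f(z_2)=l$, then
\begin{equation}
f(z)=\frac l{\sigma_2}\exp\Big(\int_z^{z_2}M\Big)
-\int_z^{z_2}dz'\,\exp\Big(\int_z^{z'}M\Big)h(z').
\end{equation}
Taking the squared Hilbert-Schmidt norm we obtain the sum rule
\begin{gather}
\sum_{n\ge0}\frac1{m_n^2}=\frac{J_1}{s_2}+J_2,\nonumber\\
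J_1=\int_{z_1}^{z_2}dz\,\exp\Big(2\int_z^{z_2}M\Big),\qquad
J_2=\iint_{z_1<z<z'<z_2}dz\,dz'\,\exp\Big(2\int_z^{z'}M\Big).
\end{gather}
Together with Eq.~(\ref{heavy}) it gives
\begin{equation}
\frac{J_1}{s_2}+J_2-\frac{\ell^2}2\le\frac1{m_0^2}\le\frac{J_1}{s_2}+J_2 .
\label{squeeze}
\end{equation}

By Eq.~(\ref{plateau}), $\int_z^{z'}M$ differs from $c_*\ln(z'/z)$ by at most
a constant. As $c_*>1/2$, it follows that $J_1/z_2$ lies between two positive
constants times $\Omega^{2c_*-1}$, and that
$\ell^2/2\le J_2\le Cz_2^2\,\Omega^{2c_*-1}$. Using Eq.~(\ref{sbound}) and
$z_2/2\le\ell\le z_2$ in Eq.~(\ref{squeeze}) we find
\begin{equation}
C^{-1}\,\Omega^{1/2-c_*}\le m_0R\le C\,\Omega^{1/2-c_*},
\end{equation}
which is Eq.~(\ref{main}). For large $\Omega$ there is exactly one $N$-fold
multiplet of Dirac fermions below $1/2R$, and it is exponentially light.

A bound free of undetermined constants is also available. For any $c$ with
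$1/2<c\le c_-$, Eq.~(\ref{clow}) allows us to replace the integrand of $J_2$
by $(z'/z)^{2c}$. Dropping $J_1$ from the left of Eq.~(\ref{squeeze}) we
obtain
\begin{equation}
(m_0z_2)^2\le\frac{4c^2-1}{\Omega^{2c-1}-c(2c+1)},
\label{explicit}
\end{equation}
provided that the denominator is positive. This holds however large $g_2$
is. For example, take $r=2$, $\Lambda=2k$ and $\lambda\Lambda^3/16\pi^2\ge3$.
Equation (\ref{cexp}) gives $c_-\ge2$, and for $\Omega=10^{16}$ we have
$0<m_0z_2<4\times10^{-24}$ throughout the region (\ref{cond2}).

Milder hierarchies are covered as well. The exponent $c_*$ increases
continuously and without bound with $\lambda$. Its value at the threshold of
Eq.~(\ref{cond1}) tends to $1/2$ as $r\to\infty$, since there
$c_*/F(c_*)=(r+1)/[2(r-1)F(\frac12)]$. Every positive exponent $c_*-1/2$ is
thus realized for suitable $r$ and $\lambda$.

\section{Conclusion}

\noindent
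We have shown that in the model (\ref{model}) the dynamical fermion mass lies
exponentially below the K.-K. scale in an open and unbounded region of
couplings. The brane interaction breaks the chiral symmetry and is the origin
of the mass. The bulk interaction generates a kink mass which keeps the
right-handed partner away from the visible brane. The dependence of $m_0$ on
$c_*$ is that of Ref.~\cite{GN}. What is new is that the sign, the profile and
the height of the kink are all fixed by the global minimum of a theory with
no fermion mass parameter. The narrow window (\ref{tune}) of Ref.~\cite{AIM}
is thereby replaced by the inequalities (\ref{cond1}) and (\ref{cond2}), at
the cost of one more coupling and the spectator fields. As in any
four-fermion model the numerical value of $c_*$ depends on the cutoff
prescription. The symmetry-breaking scale itself remains of order $1/R$.

Four questions are left for future work. First, our conditions on the
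couplings are sufficient, and we have not located the exact phase boundaries.
Second, the spectators were used to select the sign of $M$, and we do not
know whether they can be dispensed with. Third, the corrections in $1/N$
have not been computed. Fourth, the radius has been kept fixed, and it
would be interesting to see whether the condensates can also stabilize it,
as happens in the top-condensation model of Ref.~\cite{Bai}.

\end{document}
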